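\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{counterexample}{Counterexample}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[A.~D.~Alexandrov's problem for Busemann spaces]{A SHORT SOLUTION OF A.~D.~ALEXANDROV'S PROBLEM FOR BUSEMANN SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
P.~D.~Andreev proved that a bijection between proper geodesically complete Busemann spaces, connected at infinity, is an isometry provided it preserves the distance $1$ in both directions. We give a short self-contained proof, which rests on the Busemann inequality for midpoints and a telescoping sum. It involves no ideal boundary and no compactness, so the theorem also holds for spaces which are not proper.
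\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A.~D.~Alexandrov asked when a map preserving a single distance must be an isometry. We consider this problem for non-positively curved spaces. V.~N.~Berestovski\u{\i} \cite{Ber} treated $CAT(K)$-spaces with $K<0$. P.~D.~Andreev then settled the case of $CAT(0)$-spaces \cite{A1,A2} and the more general case of Busemann spaces \cite{A3}. For Euclidean, normed and Riemannian versions of the problem see \cite{BQ}, \cite{RS} and \cite{MS}.

Our purpose is a simple proof of the following theorem. For proper spaces it is the main result of \cite{A3}.

\begin{theorem}\label{main}
Suppose that $(X,d_X)$ and $(Y,d_Y)$ are geodesically complete Busemann spaces, both connected at infinity. For a bijection $f\colon X\to Y$, each of the conditions below implies the other three.
\begin{enumerate}
\item For all $x,y\in X$: $\ d_X(x,y)=1\iff d_Y(f(x),f(y))=1$.
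\item For all $x,y\in X$: $\ d_X(x,y)\le1\iff d_Y(f(x),f(y))\le1$.
\item For all $x,y\in X$: $\ d_X(x,y)<1\iff d_Y(f(x),f(y))<1$.
\item $f$ is an isometry.
\end{enumerate}
\end{theorem}

Clearly (4) implies the rest. As in \cite{Ber,A2,A3}, we pull $d_Y$ back by $f$ and prove the converse as a statement about two metrics on one set.

\begin{theorem}\label{two}
Let each of the metrics $d_1$ and $d_2$ make the set $X$ a geodesically complete Busemann space connected at infinity. Then $d_1=d_2$, provided one of the following holds on $X\times X$:
\begin{enumerate}
\item $d_1=1\iff d_2=1$;
\item $d_1\le1\iff d_2\le1$;
\item $d_1<1\iff d_2<1$.
\end{enumerate}
\end{theorem}

The proof in \cite{A3} recovers the metric on each straight line separately, by one of three constructions: tapes for lines virtually of higher rank, double horospherical transfer for virtually singular lines, and scissors for the remaining ones. It requires two compactifications of $X$, a substitute for the Tits metric, and existence and continuity theorems for scissors. We need no classification of lines and none of this theory at infinity. We show instead that $d_1$ and $d_2$ order the points of $X$ in the same way by their distance from a given point. This is the new step (Lemma \ref{turn} and Proposition \ref{order}), and the theorem follows from it in a few lines.

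Three ingredients come from earlier work, and all are proved here. The normed strip lemma is due to W.~Rinow. The passage to integer distances is essentially that of \cite{A2}, and isometric copies of $\Z$ are the $r$-sequences of \cite{Ber}. The zigzag in Lemma \ref{inside} is a reduced form of Andreev's tapes \cite{A1,A2,A3}.

Section \ref{prelim} contains the definitions and the two preparatory lemmas. In Section \ref{strips} we study normed strips and deduce that an integer step along a $d_1$-line adds the same integer to the $d_2$-distance. In Section \ref{spheres} we compare distances from a point, and in Section \ref{finish} we conclude the proof. The last section recalls why the hypotheses are needed.

\section{Preliminaries}\label{prelim}

\subsection{Busemann spaces}

In a metric space $(X,d)$ we write $|xy|=d(x,y)$. The closed ball and the sphere with center $x$ and radius $r$ are $B(x,r)$ and $S(x,r)$. A \emph{straight line}, or simply a \emph{line}, is an isometric map $\R\to X$. We put $\N=\{1,2,\dots\}$.

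\begin{definition}
A geodesic space $X$ is a \emph{Busemann space} if the function $t\mapsto|\gamma(t)\gamma'(t)|$ is convex for any two affinely parameterized, possibly constant, segments $\gamma,\gamma'\colon[0,1]\to X$.
\end{definition}

For two segments with $\gamma(0)=\gamma'(0)$ this gives the \emph{Busemann inequality}
\begin{equation}\label{bus}
|\gamma(\lambda)\gamma'(\lambda)|\le\lambda\,|\gamma(1)\gamma'(1)|,\qquad 0\le\lambda\le1.
\end{equation}
In particular, two points $x,y$ are joined by exactly one segment $[xy]$, and every $m$ with $|xm|+|my|=|xy|$ lies on it. The definition also shows that the distance to a point and the distance to a line are convex along segments. We shall often use that a bounded convex function on $\R$ or on $\Z$ is constant.

\begin{definition}
The space $X$ is \emph{geodesically complete} if every geodesic extends to a local geodesic defined on $\R$. It is \emph{connected at infinity} if the complement of every ball is path connected.
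\end{definition}

Along a unit speed local geodesic in a Busemann space, the distance from the initial point is convex and starts with slope $1$. So local geodesics are minimizing, and geodesic completeness says that every segment lies on a line. We exclude the trivial case of a one-point space.

Connectedness at infinity will be applied to closed balls only. (The condition for open balls implies the one for closed balls, by taking an increasing union.) It has two consequences.
\begin{itemize}
\item[(C1)] Any two points outside $B(x,r)$ are joined by a broken line which avoids $B(x,r)$. Indeed, the complement of the ball is open and connected, and the points reachable in it from a given one by broken lines form a relatively open and closed subset.
\item[(C2)] The sphere $S(x,1)$ is connected. Indeed, the radial projection of $X\setminus B(x,1)$ to this sphere is continuous by \eqref{bus} and surjective by geodesic completeness.
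\end{itemize}

\subsection{Normed strips}

The next lemma is due to Rinow \cite{Rin}; see also \cite{Bow}. The argument follows Descombes and Lang \cite{DL}.

\begin{lemma}\label{rinow}
Let $a,b$ be lines in a Busemann space with $\sup_s|a(s)b(s)|<\infty$. Then one of the following holds.
\begin{enumerate}
\item There is $\tau\in\R$ such that $b(s)=a(s+\tau)$ for all $s$.
\item There are a norm on $\R^2$ with $\|(1,0)\|=1$ and an isometric embedding $P\colon\R\times[0,1]\to X$ with $P(\cdot,0)=a$ and $P(\cdot,1)=b$.
\end{enumerate}
\end{lemma}

An embedding $P$ as in (2) is called a \emph{normed strip}.

\begin{proof}
For each $r$ the function $s\mapsto|a(s)b(s+r)|$ is convex and bounded, hence equal to a constant $\nu(r)$. If $\nu$ vanishes somewhere, then (1) holds. Assume $\nu>0$, and let $P(s,\cdot)$ be the affine parameterization of $[a(s)b(s)]$. Inequality \eqref{bus} at the vertices $a(s)$ and $b(s)$ gives
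\[
|a(s-\lambda r)\,P(s,\lambda)|\le\lambda\nu(r),\qquad
|P(s,\lambda)\,b(s+(1-\lambda)r)|\le(1-\lambda)\nu(r).
\]
The points $a(s-\lambda r)$ and $b(s+(1-\lambda)r)$ are at distance $\nu(r)$, so both inequalities are equalities. Replacing $s$ by $s+\lambda r$, we see that $\lambda\mapsto P(s+\lambda r,\lambda)$ is the affine parameterization of $[a(s)b(s+r)]$.

Put $\|(\alpha,\beta)\|=|\beta|\,\nu(\alpha/\beta)$ for $\beta\ne0$, and $\|(\alpha,0)\|=|\alpha|$. We have shown that $|P(p)P(q)|=\|q-p\|$ when $p$ and $q$ have different second coordinates. Since $\bigl|\nu(r)-|r|\bigr|\le\nu(0)$, the remaining case follows by letting the second coordinate of $q$ tend to that of $p$. The function $\|\cdot\|$ is homogeneous and positive on non-zero vectors. It inherits the triangle inequality from $X$ for short vectors, and hence satisfies it for all vectors.
\end{proof}

\subsection{Integer distances}

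From now on $d_1$ and $d_2$ satisfy the hypotheses of Theorem \ref{two}.

\begin{lemma}\label{integers}
After dividing both metrics by $2$ if necessary, we have for all $n\in\N$
\begin{equation}\label{int}
d_1\le n\iff d_2\le n,\qquad\qquad d_1=n\iff d_2=n.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be either of the metrics. We describe the relations in \eqref{int} in terms of the given one.

Suppose (1) holds. We claim that $d(x,y)\le2$ if and only if some $z$ satisfies $d(x,z)=d(z,y)=1$. For the non-trivial direction, take a line $c$ with $c(0)=x$ and $c(t)=y$, where $0\le t\le2$. On the connected set $S(x,1)$ the distance to $y$ takes the values $|t-1|\le1$ and $t+1\ge1$, at $c(1)$ and $c(-1)$. So it takes the value $1$. Thus the halved metrics satisfy (2).

Suppose (3) holds. The relation $d<2$ is common to both metrics, as it means that two steps of length less than $1$ suffice. Further, $d(x,y)\le1$ if and only if $d(x,z)<2$ for every $z$ with $d(y,z)<1$; for the ``if'' part, extend $[xy]$ beyond $y$. So (2) holds.

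Now assume (2). Subdividing segments shows that the balls $B(x,n)$ are the same for both metrics. The set $B(x,n)\cap B(y,n)$ is empty if $d(x,y)>2n$. It contains a non-degenerate piece of a line through $x$ and $y$ if $d(x,y)<2n$. It consists of the midpoint alone if $d(x,y)=2n$. Since every segment can be doubled, $d(x,m)=n$ if and only if $B(x,n)\cap B(y,n)=\{m\}$ for some $y$.
\end{proof}

\subsection{Plan of the proof of Theorem \ref{two}}

We assume \eqref{int} for the rest of the proof. It has three immediate consequences.
\begin{itemize}
\item[(I1)] $|d_1-d_2|\le1$.
\item[(I2)] Two points at distance $2n$, $n\in\N$, have the same midpoint in both metrics.
\item[(I3)] A map $\Z\to X$ which is isometric for one metric is isometric for the other. Joining consecutive points by segments extends it to a $d_1$-line and to a $d_2$-line.
\end{itemize}
The hypotheses are symmetric in $d_1$ and $d_2$, so it is enough to prove $d_2\ge d_1$. We first show that $d_2$ is additive under integer steps along $d_1$-lines (Proposition \ref{add}). This allows us to turn a ray around its origin while keeping control of $d_2$ (Proposition \ref{order}). Then (I1) gives the inequality.

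\section{Comparison of metrics along straight lines}\label{strips}

\subsection{Lines inside a normed strip}

\begin{lemma}\label{inside}
Let $P$ be a normed strip for one of the two metrics, and let $0<\lambda<1$. Then $c=P(\cdot,\lambda)$ is a line for the other metric as well.
\end{lemma}

\begin{proof}
Let the first metric be $d_1$. We identify $\R\times[0,1]$ with its image and put $e=(1,0)$.

Take an arc $\Gamma$ of the unit circle of the norm, going from $e$ to a non-horizontal vector $w_0$. Choose it so short that the second coordinates of its vectors are less than $\frac12\min\{\lambda,1-\lambda\}$ in absolute value. We have $\|2e-w_0\|>1$, for otherwise $c(0)+w_0$ would be a second midpoint between $c(0)$ and $c(2)$. Hence for all $v$ in some interval $(v_0,2)$ with $v_0>0$,
\[
\|ve-e\|<1<\|ve-w_0\|.
\]
Fix such a $v$. By continuity there is $w\in\Gamma$ with $\|ve-w\|=1$.

Given $s\in\R$, consider the zigzag with unit links
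\[
x_{2k}=c(s+kv),\qquad x_{2k+1}=x_{2k}+w\qquad(k\in\Z).
\]
Since $x_{i+2}-x_i=ve$ for all $i$, we can define
\[
o_i=2x_{i-1}-x_{i-2}=2x_{i+1}-x_{i+2};
\]
see Figure \ref{zigzag}. All these points lie in the strip, by the choice of $\Gamma$.

\begin{figure}[ht]
\begin{picture}(240,66)
\put(30,20){\line(3,1){90}}
\put(120,50){\line(3,-1){90}}
\put(75,35){\line(3,-1){45}}
\put(120,20){\line(3,1){45}}
\multiput(30,20)(90,0){3}{\circle*{3}}
\multiput(75,35)(90,0){2}{\circle*{3}}
\put(120,50){\circle*{3}}
\put(20,8){$x_{i-2}$}
\put(116,8){$x_i$}
\put(200,8){$x_{i+2}$}
\put(56,41){$x_{i-1}$}
\put(166,41){$x_{i+1}$}
\put(116,56){$o_i$}
\end{picture}
\caption{A piece of the zigzag.}\label{zigzag}
\end{figure}

The points $x_{i-1}$ and $x_{i+1}$ are the midpoints of the $d_1$-segments $[o_ix_{i-2}]$ and $[o_ix_{i+2}]$, which have length $2$. By (I2) they are $d_2$-midpoints too. Put $\ell_i=d_2(x_{i-1},x_{i+1})$. The Busemann and triangle inequalities for $d_2$ give
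\begin{equation}\label{zig}
2\ell_i\le d_2(x_{i-2},x_{i+2})\le\ell_{i-1}+\ell_{i+1}.
\end{equation}
So the sequence $(\ell_i)$ is convex. It is bounded by $2$, hence equal to a constant $\ell$, and equality holds throughout \eqref{zig}.

Thus each $x_{2k}$ is the $d_2$-midpoint between $x_{2k-2}$ and $x_{2k+2}$. The sequence $d_2(x_0,x_{2k})$, $k\ge0$, is therefore convex. It begins with $0,\ell$ and is at most $k\ell$, so it equals $k\ell$. As $d_1(x_0,x_{2k})=kv$, (I1) forces $\ell=v$. We have proved that
\[
d_2(c(s),c(s+kv))=kv\qquad\text{for all }s\in\R,\ k\in\N,\ v\in(v_0,2).
\]

The intervals $(kv_0,2k)$ cover a half-line. Hence $d_2(c(s),c(t))=|s-t|$ whenever $|s-t|$ is large enough. Now take arbitrary $s,t$ and a large $R$. Then $c(s)$ and $c(t)$ lie on the $d_2$-segment from $c(-R)$ to $c(R)$, at distances $R+s$ and $R+t$ from its origin. So $d_2(c(s),c(t))=|s-t|$.
\end{proof}

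\subsection{Integer steps along an arbitrary line}

\begin{proposition}\label{add}
If $c$ is a $d_1$-line, $t>0$ and $n\in\N$, then
\[
d_2(c(0),c(t+n))=d_2(c(0),c(t))+n.
\]
\end{proposition}

\begin{proof}
By (I3) there are $d_2$-lines $a,b$ with $a(k)=c(k)$ and $b(k)=c(t+k)$ for $k\in\Z$. By (I1), Lemma \ref{rinow} applies to them in the metric $d_2$.

Suppose that $a$ and $b$ bound a normed strip $P$. By Lemma \ref{inside}, $P(\cdot,\frac13)$ and $P(\cdot,\frac23)$ are $d_1$-lines. Let $h$ be the $d_1$-distance to the line $c$. On these two lines $h$ is convex, and it is bounded by (I1). So it takes constant values $h_1$ and $h_2$ on them.

Choose $r$ so that the vector $u=(r,\frac13)$ has integer norm. By (I2), $P(u)$ is the $d_1$-midpoint between $P(0,0)=c(0)$ and $P(2u)$. Convexity of $h$ gives $2h_1\le h_2$. The same argument for the points $P((0,1)-ju)$, $j=0,1,2$, the first of which is $c(t)$, gives $2h_2\le h_1$. Hence $h_1=h_2=0$. So both lines lie in the closed set $c(\R)$, and, being $d_1$-lines, each of them fills it. This is impossible, because they are disjoint.

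Therefore $b(s)=a(s+\tau)$ for some $\tau$, and $d_2(c(0),c(t+k))=|\tau+k|$ for all $k\in\Z$. For large $k$ this number exceeds $k$, by \eqref{int} and $t>0$. So $\tau>0$, and the claim follows.
\end{proof}

\section{Comparison of distances from a point}\label{spheres}

In this section segments, lines, balls and the notation $|xy|$ refer to the metric $d_1$. We turn a ray issuing from $x$ in small steps, moving a marked point on it slightly towards $x$ at each step, so that its $d_2$-distance from $x$ does not grow. The displacements needed are second differences of a Lipschitz function, so their sum can be made arbitrarily small.

\begin{lemma}\label{turn}
Let $0<s<t$, and let the segment $[yz]$ avoid the ball $B(x,2t)$. If $p\in[xy]$ and $q\in[xz]$ satisfy $|xp|=t$ and $|xq|=s$, then $d_2(x,q)\le d_2(x,p)$.
\end{lemma}

\begin{proof}
Take $N\in\N$ with $|yz|/N<t-s$. Let $y_0,y_1,\dots,y_{N+1}$ be equally spaced points of a line, with $y_0=y$ and $y_N=z$ (they all coincide if $y=z$). Put
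\[
\rho_i=|xy_i|,\qquad \varepsilon_i=\frac{\rho_i+\rho_{i+2}}2-\rho_{i+1}.
\]
By convexity $\varepsilon_i\ge0$. The sum of these numbers telescopes:
\[
\sum_{i=0}^{N-1}\varepsilon_i=\frac{(\rho_{N+1}-\rho_N)-(\rho_1-\rho_0)}2\le\frac{|yz|}N<t-s.
\]
So we can choose $t=t_0>t_1>\dots>t_N=s$ with $t_i-t_{i+1}\ge\varepsilon_i$.

For $0\le i\le N$ let $c_i$ be a line with $c_i(0)=x$ and $c_i(\rho_i)=y_i$. Then $c_0(t_0)=p$ and $c_N(t_N)=q$. Fix an integer $n\ge\max_i\rho_i$, and let $0\le i<N$. The points $c_i(\rho_i/2)$ and $y_{i+1}$ are the midpoints of $[y_ix]$ and $[y_iy_{i+2}]$. By \eqref{bus},
\[
|c_i(\rho_i/2)\,y_{i+1}|\le\rho_{i+2}/2.
\]
Go from $c_i(t_i)$ to $c_{i+1}(t_{i+1}+n)$ through these two midpoints. Since $t_i\le t<\rho_i/2$, we obtain
\begin{align*}
|c_i(t_i)\,c_{i+1}(t_{i+1}+n)|
&\le\Bigl(\frac{\rho_i}2-t_i\Bigr)+\frac{\rho_{i+2}}2+(t_{i+1}+n-\rho_{i+1})\\
&=n+\varepsilon_i-(t_i-t_{i+1})\le n.
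\end{align*}
By \eqref{int} the $d_2$-distance between the same points is at most $n$. Now Proposition \ref{add} and the triangle inequality give
\[
d_2(x,c_{i+1}(t_{i+1}))+n=d_2(x,c_{i+1}(t_{i+1}+n))\le d_2(x,c_i(t_i))+n.
\]
Thus $d_2(x,c_i(t_i))$ is non-increasing in $i$, which proves the lemma.
\end{proof}

\begin{proposition}\label{order}
If $0<d_1(x,q)<d_1(x,p)$, then $d_2(x,q)\le d_2(x,p)$.
\end{proposition}

\begin{proof}
Put $t=|xp|$ and $s=|xq|$. Extend $[xp]$ and $[xq]$ beyond $p$ and $q$ to points outside $B(x,2t)$. By (C1) these points are joined by a broken line $z_0z_1\dots z_m$, $m\ge1$, which avoids that ball. Choose $t=r_0>r_1>\dots>r_m=s$, and let $p_j\in[xz_j]$ be the point with $|xp_j|=r_j$. Then $p_0=p$ and $p_m=q$. Lemma \ref{turn}, applied to the link $[z_jz_{j+1}]$, gives $d_2(x,p_{j+1})\le d_2(x,p_j)$ for each $j<m$.
\end{proof}

\section{End of the proof of the main theorem}\label{finish}

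Let $x\ne y$ and $0<s<d_1(x,y)$. On a $d_1$-line through $x$ and $y$, mark consecutive points $p_0=x$, $p_1=y$, $p_2,p_3,\dots$ so that the gaps $d_1(p_i,p_{i+1})$ strictly decrease and remain greater than $s$. Proposition \ref{order} with center $p_i$ gives
\[
d_2(p_i,p_{i+1})\le d_2(p_{i-1},p_i)\qquad(i\ge1).
\]
So all the $d_2$-gaps are at most $d_2(x,y)$. By (I1), for every $n\in\N$,
\[
ns-1\le d_1(p_0,p_n)-1\le d_2(p_0,p_n)\le n\,d_2(x,y).
\]
Dividing by $n$ and letting $n\to\infty$, we get $d_2(x,y)\ge s$. Since $s<d_1(x,y)$ was arbitrary, $d_2\ge d_1$. By symmetry $d_1=d_2$. This proves Theorem \ref{two}, and with it Theorem \ref{main}. \qed

\section{Counterexamples under weaker hypotheses}

Properness has turned out to be superfluous. The other hypotheses cannot be omitted, as the following cases of the examples in \cite{A3} show.

\begin{counterexample}
The map $\phi(t)=t+\frac1{2\pi}\sin2\pi t$ is an increasing bijection of $\R$ which commutes with the unit translation. It satisfies (1)--(3) of Theorem \ref{main} but not (4). Here only connectedness at infinity fails.
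\end{counterexample}

\begin{counterexample}
The map $(t,t')\mapsto(\phi(t),t')$ of the plane with the maximum norm also satisfies (1)--(3) but not (4). This plane is not a Busemann space.
\end{counterexample}

\begin{counterexample}
Every bijection of a Euclidean disc of diameter less than $1$ satisfies (1)--(3). The disc is a Busemann space which is not geodesically complete.
\end{counterexample}

\begin{thebibliography}{99}

\bibitem{A1} P.~D.~Andreev, \emph{Recovering the metric of a $CAT(0)$-space by a diagonal tube}, Zap. Nauchn. Sem. POMI \textbf{299} (2003), 5--29; J. Math. Sci. (N.Y.) \textbf{131} (2005), no.~1, 5257--5269.

\bibitem{A2} P.~D.~Andreev, \emph{A.~D.~Alexandrov's problem for $CAT(0)$-spaces}, Siberian Math. J. \textbf{47} (2006), no.~1, 1--17. See also \emph{A characterization of isometries of $CAT(0)$-space as maps preserving diagonal tube}, arXiv:math/0308096.

\bibitem{A3} P.~D.~Andreev, \emph{A.~D.~Alexandrov's problem for Busemann non-positively curved spaces}, arXiv:0805.1539. Journal version: Russian Math. (Iz. VUZ) \textbf{54} (2010), no.~9, 7--29.

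\bibitem{BQ} F.~S.~Beckman, D.~A.~Quarles, Jr., \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.

\bibitem{Ber} V.~N.~Berestovski\u{\i}, \emph{Isometries in Aleksandrov spaces of curvature bounded above}, Illinois J. Math. \textbf{46} (2002), no.~2, 645--656.

\bibitem{Bow} B.~H.~Bowditch, \emph{Minkowskian subspaces of non-positively curved metric spaces}, Bull. London Math. Soc. \textbf{27} (1995), 575--584.

\bibitem{DL} D.~Descombes, U.~Lang, \emph{Flats in spaces with convex geodesic bicombings}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 68--84.

\bibitem{MS} M.~Mainkar, B.~Schmidt, \emph{Preserve one, preserve all}, arXiv:1909.05276.

\bibitem{RS} Th.~M.~Rassias, P.~\v{S}emrl, \emph{On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings}, Proc. Amer. Math. Soc. \textbf{118} (1993), 919--925.

\bibitem{Rin} W.~Rinow, \emph{Die innere Geometrie der metrischen R\"aume}, Springer, Berlin, 1961.

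\end{thebibliography}

\end{document}
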